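\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\symm}{\mathfrak{S}}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
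\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\grFrob}{grFrob}

\title{Two-colored rook placements and orbit harmonics on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu computed the graded character of the orbit harmonics ring of all placements of $r$ nonattacking rooks on an $n\times m$ board. We extend this theorem to placements of $r$ red and $s$ blue rooks, with each color confined to its own Ferrers board. We obtain a sign-free Schur expansion for all values of the parameters, together with a basis and a Hilbert series that are valid over every field. Special cases include the permutations with a given number of hits on a Ferrers board and all double cosets of two maximal Young subgroups. The proof wraps the board around a cylinder. We also solve Zhu's problem on rooks weighted by roots of unity.
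\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\cZ$ be a finite subset of an affine space over a field $\FF$, with vanishing ideal $\mathbf I(\cZ)\subseteq\FF[\mathbf x]$. The top-degree forms of the elements of $\mathbf I(\cZ)$ generate a homogeneous ideal $\gr\mathbf I(\cZ)$, and the \emph{orbit harmonics ring} of $\cZ$ is
\[R(\cZ)=\FF[\mathbf x]/\gr\mathbf I(\cZ).\]
When $\FF=\CC$ and a finite group acts linearly on $\cZ$, this ring is a graded version of the permutation representation on $\cZ$.

The study of these rings for loci of matrices began with Rhoades \cite{Rh}, who treated permutation matrices. Later work covers colored permutations \cite{Liu}, involutions \cite{LMRZ}, contingency tables \cite{OR}, placements of at least $r$ rooks \cite{LZ}, and derangements \cite{LLR}. Our starting point is the locus $\cZ_{n,m,r}$ of placements of exactly $r$ nonattacking rooks on the $n\times m$ board. Zhu \cite[Theorem 3.26]{Zhu} proved that, over $\CC$,
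\[\grFrob(R(\cZ_{n,m,r});q)=\sum_{d=0}^r q^d\,\{SF_d-SF_{d-1}\}_{\lambda_1\le n+m-d-r}.\]
Here $SF_d=\sum_{\nu\vdash d}s_\nu h_{n-d}\otimes s_\nu h_{m-d}$, $SF_{-1}=0$, and the braces keep the Schur terms in which both first rows obey the bound. A sign-free version is given in \cite[Theorem 4.19]{Zhu}. We generalize this result by adding a second color, by allowing Ferrers boards, and by allowing any field.

\begin{definition}\label{def:locus}
Fix $n,m\ge1$ and weakly increasing sequences $a_1,\dots,a_n$ and $b_1,\dots,b_n$ in $\{0,\dots,m\}$. They define two Ferrers boards, which may overlap:
\[\cA=\{(i,j)\in[n]\times[m]:j>a_i\},\qquad \cB=\{(i,j)\in[n]\times[m]:j\le b_i\}.\]
For $r,s\ge0$ with $r+s\le\min\{n,m\}$, consider the placements of $r$ red rooks on $\cA$ and $s$ blue rooks on $\cB$ in which no two rooks, of whatever colors, share a row or column. Recording each color by a $0/1$ matrix gives a locus
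\[\cZ^{r,s}_{\cA,\cB}\subseteq\Mat_{n\times m}(\FF)\times\Mat_{n\times m}(\FF).\]
Divide $[n]$ into intervals, called \emph{row blocks}, so that the rows in a block agree in $\cA$ and agree in $\cB$. Divide $[m]$ into \emph{column blocks} in the same way. The group $G=\prod_I\symm_I\times\prod_J\symm_J$, with one factor for each row block $I$ and each column block $J$, acts on the locus.
\end{definition}

If both boards are full, we may take $G=\symm_n\times\symm_m$. The locus is then a single orbit, and it is $\cZ_{n,m,r}$ when $s=0$. Our formula is a sum over the following objects.

\begin{definition}\label{def:filling}
A \emph{filling} $T=(A,B,y,z)$ consists of nonnegative integer $n\times m$ matrices $A$ and $B$, supported on $\cA$ and $\cB$ and with entry sums $r$ and $s$, together with vectors $y\in\ZZ_{\ge0}^n$ and $z\in\ZZ_{\ge0}^m$. Its \emph{$i$-th row} and \emph{$j$-th column} are the sequences
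\[(A_{i1},\dots,A_{im},y_i,B_{i1},\dots,B_{im})\quad\text{and}\quad(B_{1j},\dots,B_{nj},z_j,A_{1j},\dots,A_{nj}).\]
We require the rows in each block $I$ to have total sum $|I|$, and the columns in each block $J$ to have total sum $|J|$.

Write $\lp(X)$ for the largest sum of entries of a matrix $X$ along a path of down and right steps. The \emph{width} of $T$ is
\begin{equation}\label{eq:width}
\wid(T)=\max_{\substack{1\le i\le i'\le n\\ 1\le j\le j'\le m}}\Big(\lp\big(A_{[1,i]\times[j',m]}\big)+\sum_{t=i}^{i'}y_t+\lp\big(B_{[i',n]\times[1,j]}\big)+\sum_{t=j}^{j'}z_t\Big).
\end{equation}
A sequence $\xi$ \emph{dominates} a sequence $\eta$ if $\sum_{t\ge p}\eta_t\le\sum_{t>p}\xi_t$ for every $p$. We call $T$ \emph{ballot} if, within each block, every row dominates the next row and every column dominates the next column. In that case the row or column sums in each block form a partition. Let $s_T$ be the tensor product of the Schur functions of these partitions.
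\end{definition}

A placement is the same as a filling whose rows and columns all have sum $1$; the vectors $y$ and $z$ then mark the empty rows and columns. We prove the following.

\begin{itemize}
\item For all $\cA,\cB,r,s$, the graded character over $\CC$ is (Theorem~\ref{thm:main})
\begin{equation}\label{eq:main}
\grFrob\big(R(\cZ^{r,s}_{\cA,\cB});q\big)=\sum_{T\text{ ballot}}q^{\,n+m-r-s-\wid(T)}\,s_T .
\end{equation}
\item Over every field, the ring has an explicit basis indexed by placements, and
\begin{equation}\label{eq:hilb}
\Hilb\big(R(\cZ^{r,s}_{\cA,\cB});q\big)=\sum_{T\in\cZ^{r,s}_{\cA,\cB}}q^{\,n+m-r-s-\wid(T)} .
\end{equation}
In positive characteristic, \eqref{eq:main} gives the graded Brauer character.
\item For $s=0$ on the full board, \eqref{eq:main} becomes a sum over the same horizontal strips as Zhu's sign-free formula (Corollary~\ref{cor:zhu}). Other choices give the permutations with a fixed number of hits on a Ferrers board, including every double coset of two maximal Young subgroups (Corollary~\ref{cor:hits}).
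\item We find the graded character for rooks weighted by roots of unity (Proposition~\ref{prop:roots}). This answers \cite[Problem 5.3]{Zhu}.
\end{itemize}

The main idea is to view a placement as a table on a cylinder. Fixing the number of rooks of each color then amounts to fixing a winding number. Several ingredients have earlier sources. Our order on the cylinder is the one Shi attached to affine permutations \cite{Shi,CPY}, and the width is a periodic form of the zigzag number of \cite{OR}. Padding a rook placement to account for its empty rows and columns is used in \cite{LZ}. Characteristic-free bases governed by increasing subsequences appear in \cite{BDM}, and Dilworth's theorem is combined with leading terms of minors in \cite{SS}. Crystal operators on matrices are studied in \cite{vL}, and on periodic matrices in \cite{IMS,KL}; we prove the one invariance property that we need.

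Section~\ref{sec:background} collects standard facts. Section~\ref{sec:module} determines the degree filtration for tables on a cylinder and expands the graded character in monomials. Section~\ref{sec:schur} derives the Schur expansion, specializes it to rook placements, and gives applications. Section~\ref{sec:conclusion} discusses what remains open, in particular the case of three or more colors.

\section{Background}\label{sec:background}

\subsection{Orbit harmonics}
Let $L_d(\cZ)$ be the space of functions $\cZ\to\FF$ given by polynomials of degree at most $d$, with $L_d(\cZ)=0$ for $d<0$. Evaluation maps $\FF[\mathbf x]_d$ onto $L_d(\cZ)/L_{d-1}(\cZ)$ with kernel $(\gr\mathbf I(\cZ))_d$. So over any field there is an equivariant isomorphism
\begin{equation}\label{eq:gr}
R(\cZ)_d\cong L_d(\cZ)/L_{d-1}(\cZ).
\end{equation}

\subsection{Combinatorics}\label{subsec:comb}
Dilworth's theorem \cite{Dil} says that a finite poset whose largest antichain has $w$ elements is a disjoint union of $w$ chains.

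Consider words whose letters lie in an interval $I$ of integers, and let $i,i+1\in I$. Read each $i+1$ as a left bracket and each $i$ as a right bracket. The \emph{crystal operator} $e_i$ changes the leftmost unmatched $i+1$ into $i$, and $f_i$ changes the rightmost unmatched $i$ into $i+1$. Each is undefined when there is no such letter, and they are mutually inverse where defined. Equivalently, $e_i$ changes the first letter of the shortest suffix that maximizes the number of letters $i+1$ minus the number of letters $i$, provided this maximum is positive.

We use the following fact \cite{LLT}. Each connected component under these operators contains exactly one word on which no $e_i$ is defined. The content of that word is a partition $\lambda$, and the content generating function of the component is the Schur polynomial $s_\lambda$.

\subsection{Representation theory}\label{subsec:rep}
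Let $G=\prod_I\symm_I\times\prod_J\symm_J$. The Frobenius image $\Frob(V)$ of a complex $G$-module $V$ replaces each irreducible by the corresponding tensor product of Schur functions. For graded $V$ we put $\grFrob(V;q)=\sum_dq^d\Frob(V_d)$.

We evaluate the factor belonging to $I$ in the variables $(u_i)_{i\in I}$ and the factor belonging to $J$ in $(v_j)_{j\in J}$. Nothing is lost, since the number of variables equals the degree. By Frobenius reciprocity \cite[I.7]{Mac}, the coefficient of $u^\alpha v^\beta$ in $\Frob(V)$ is $\dim V^H$, where $H\le G$ is a Young subgroup whose orbit sizes in each block are the corresponding $\alpha_i$ or $\beta_j$.

\section{Module structure}\label{sec:module}

\subsection{Tables on a cylinder}
Fix $N,M\ge1$. A \emph{cell} is an element of the cylinder $\ZZ^2/\ZZ(N,M)$. A \emph{cylindric board} is a set
\[\cD=\{(i,j)\in\ZZ^2:\ell_i\le j\le\ell'_i\},\]
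where $\ell$ and $\ell'$ are weakly increasing integer sequences with $\ell_{i+N}=\ell_i+M$ and $\ell'_{i+N}=\ell'_i+M$. It contains finitely many cells.

A \emph{table} $T$ is a finite multiset of cells of $\cD$. We call its elements \emph{units} and write $|T|$ for their number. We also regard $T$ as a periodic function on $\ZZ^2$ that vanishes outside $\cD$. For $i\in[N]$ and $j\in[M]$, put
\[\row_i(T)=\sum_{t\in\ZZ}T(i,t),\qquad\col_j(T)=\sum_{t\in\ZZ}T(t,j).\]
The \emph{winding number} and \emph{energy} of $T$ are the following sums over its units $(i,j)$:
\[\wind(T)=\sum\big(\lceil j/M\rceil-\lceil i/N\rceil\big),\qquad E(T)=\sum(Mi-Nj)^2 .\]
Neither depends on the representatives chosen. The \emph{type} of $T$ consists of its row sums, column sums and winding number. Type and energy are additive in $T$.

For cells $c,c'$, write $c\lhd c'$ if they have representatives $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. This relation is irreflexive. It is transitive because representatives can be translated. We say that comparable cells \emph{cross}. Define
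\[\wid(T)=\max_{C\text{ antichain}}\ \sum_{c\in C}T(c),\qquad\deg(T)=|T|-\wid(T).\]

\begin{lemma}\label{lem:uncross}
Let $(i_1,j_1),\dots,(i_p,j_p)\in\cD$ with $i_1<\dots<i_p$ and $j_1>\dots>j_p$. Then every $(i_a,j_b)$ lies in $\cD$. The tables $D^\sigma=\{(i_a,j_{\sigma(a)}):a\in[p]\}$, for $\sigma\in\symm_p$, all have the same type, and $E(D^\sigma)<E(D^{\mathrm{id}})$ when $\sigma\ne\mathrm{id}$.
\end{lemma}

\begin{proof}
We have $\ell_{i_a}\le\ell_{i_p}\le j_p\le j_b\le j_1\le\ell'_{i_1}\le\ell'_{i_a}$. The type of $D^\sigma$ depends only on the sets $\{i_a\}$ and $\{j_b\}$. The energy is a constant minus $2MN\sum_ai_aj_{\sigma(a)}$, so the last claim is the rearrangement inequality.
\end{proof}

\begin{lemma}\label{lem:unique}
A table supported on an antichain has smaller energy than every other table of its type.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uncross} with $p=2$, a table of least energy in its type is supported on an antichain. So it suffices to show that a table $T$ supported on an antichain is determined by its type.

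Let $k=|T|>0$. The support of $T$ in $\ZZ^2$ is totally ordered by the coordinatewise order. List it with multiplicities as a weakly increasing sequence $(i_t,j_t)_{t\in\ZZ}$, so that $(i_{t+k},j_{t+k})=(i_t+N,j_t+M)$. Choose the indexing so that $i_t\in[N]$ exactly for $t\in[k]$. The row sums then determine $(i_t)$, and the column sums determine $(j_t)$ up to a shift of the index. Replacing $(j_t)$ by $(j_{t+1})$ raises $\sum_{t=1}^k\lceil j_t/M\rceil$ by one. Hence the winding number determines the shift.
\end{proof}

\subsection{The degree filtration}
Let $\cT$ be the set of all tables of one type, and let $\KK$ be $\ZZ$ or a field. For tables $S$ and $T$, put $\binom TS=\prod_c\binom{T(c)}{S(c)}$. Let $L_d(\cT;\KK)$ be the $\KK$-span of the functions $T\mapsto\binom TS$ on $\cT$ with $|S|\le d$.

Over $\CC$, this is the space of polynomial functions of degree at most $d$ in the entries of $T$. The same holds over any field if all tables in $\cT$ have entries in $\{0,1\}$. In these cases it agrees with the space $L_d$ in \eqref{eq:gr}, where $\cT$ is viewed as a locus with one coordinate for each cell.

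For each $T\in\cT$, choose an antichain attaining $\wid(T)$, and obtain $S_T$ from $T$ by deleting all units on that antichain. Then $|S_T|=\deg(T)$. Let $F_T$ be the function $T'\mapsto\binom{T'}{S_T}$ on $\cT$.

\begin{theorem}\label{thm:basis}
The functions $F_T$ with $\deg(T)\le d$ form a $\KK$-basis of $L_d(\cT;\KK)$.
\end{theorem}

\begin{proof}
\textbf{Triangularity.} On each cell, $S_T$ equals either $0$ or $T$, so $F_T(T)=1$. Suppose $F_T(T')\ne0$ with $T'\ne T$. Then $T'-S_T$ is a table of the same type as $T-S_T$, and the latter is supported on an antichain. Lemma~\ref{lem:unique} gives $E(T')>E(T)$. Thus the $F_T$ are unitriangular with respect to energy, and they form a basis of all functions $\cT\to\KK$.

\textbf{Vanishing functionals.} Fix $T$ and put $w=\wid(T)$. Order the units of $T$ by $\lhd$, so that units in the same cell are incomparable. The largest antichain of this poset has $w$ elements, so the units split into chains $D_1,\dots,D_w$. By choosing representatives one after another, we can lift each chain to a sequence as in Lemma~\ref{lem:uncross}.

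For $\sigma=(\sigma_1,\dots,\sigma_w)\in\prod_t\symm_{|D_t|}$, put $T^\sigma=\sum_tD_t^{\sigma_t}$. Then $T^\sigma\in\cT$, and $E(T^\sigma)<E(T)$ unless $\sigma$ is the identity. Define
\[\phi_T(F)=\sum_\sigma\sgn(\sigma)\,F(T^\sigma).\]
Take one variable $\zeta_c$ for each cell. The binomial theorem gives
\[\sum_S\phi_T\!\left(\binom{\cdot}{S}\right)\zeta^S=\sum_\sigma\sgn(\sigma)\prod_c(1+\zeta_c)^{T^\sigma(c)}=\prod_{t=1}^w\det\big(1+\zeta_{(i_a,j_b)}\big)_{a,b},\]
where the $t$-th determinant uses the rows $i_a$ and columns $j_b$ of $D_t$. Subtracting its first row from the others shows that this determinant has no term of degree below $|D_t|-1$. So the product has no term of degree below $|T|-w$. Therefore
\begin{equation}\label{eq:kill}
\phi_T\big(L_d(\cT;\KK)\big)=0\qquad\text{whenever }d<\deg(T).
\end{equation}

\textbf{Spanning.} The $F_T$ with $\deg(T)\le d$ lie in $L_d(\cT;\KK)$. If they did not span it, it would contain a nonzero function $F=\sum_{\deg(T)>d}\gamma_TF_T$. Choose $T$ of least energy with $\gamma_T\ne0$. By triangularity, $F(T)=\gamma_T$ and $F$ vanishes on all tables of smaller energy. Hence $\phi_T(F)=\gamma_T\ne0$, which contradicts \eqref{eq:kill}.
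\end{proof}

\subsection{The graded character}\label{subsec:character}
We now work over $\CC$. Choose disjoint intervals $I\subseteq[N]$, the \emph{row blocks}, such that the rows of a block have prescribed sum $1$ and meet $\cD$ in the same columns. Choose \emph{column blocks} $J\subseteq[M]$ in the same way. The blocks need not cover $[N]$ or $[M]$. The group $G=\prod_I\symm_I\times\prod_J\symm_J$ permutes rows and columns periodically. This preserves $\cD$ and the winding number, so $G$ acts on $\cT$.

Let $\widehat\cT$ be the set of tables obtained by relaxing the type as follows. The winding number and the sums outside the blocks stay fixed, but in a block $I$ or $J$ we only require the total to be $|I|$ or $|J|$. We write $u^{\row(T)}v^{\col(T)}$ for the monomial recording the sums inside the blocks.

\begin{proposition}\label{prop:monomial}
We have
\[\grFrob(R(\cT);q)=\sum_{T\in\widehat\cT}q^{\deg(T)}\,u^{\row(T)}v^{\col(T)}.\]
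\end{proposition}

\begin{proof}
Fix a monomial $u^\alpha v^\beta$ of degree $|I|$ or $|J|$ in the variables of each block. The tables in $\widehat\cT$ with this monomial form a single type $\cT'$.

Choose $\pi:[N]\to[N]$ that fixes the rows outside the blocks, maps each block into itself, and has $|\pi^{-1}(i)|=\alpha_i$ for $i$ in a block. Choose $\pi':[M]\to[M]$ likewise for $\beta$, and extend both maps periodically. Let $H\le G$ be the Young subgroup preserving their fibers. For a table $S$, let $\overline S$ be its image under $(\pi,\pi')$, counted with multiplicity. This is a table on $\cD$ with the same size and winding number.

Call a table \emph{thin} if each row and column that belongs to a block contains at most one unit. Two thin tables with the same image lie in one $H$-orbit. Indeed, match their units so that matched units have the same image. By thinness, this defines partial bijections on the fibers of $\pi$ and $\pi'$, and these extend to an element of $H$.

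Every table in $\cT'$ is the image of a table in $\cT$: spread the $\alpha_i$ units of row $i$ over the rows $\pi^{-1}(i)$, one in each, and do the same for columns. Thus $T\mapsto\overline T$ identifies the $H$-orbits on $\cT$ with $\cT'$.

The function $\binom{\cdot}{S}$ vanishes on $\cT$ unless $S$ is thin. So $L_d(\cT;\CC)^H$ is spanned by the sums of these functions over $H$-orbits of thin tables of size at most $d$. For every table $S'$, Vandermonde's identity gives
\[\sum_{S:\ \overline S=S'}\binom TS=\binom{\overline T}{S'}.\]
The left side is either zero or one of those orbit sums, and every orbit sum arises in this way. Hence $L_d(\cT;\CC)^H\cong L_d(\cT';\CC)$. By \eqref{eq:gr} and Theorem~\ref{thm:basis}, $\dim R(\cT)_d^H$ is the number of $T\in\cT'$ with $\deg(T)=d$. Now apply Section~\ref{subsec:rep}.
\end{proof}

\section{The Schur expansion}\label{sec:schur}

\subsection{Crystal operators and last passage values}
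The rows and columns of a table are finitely supported sequences indexed by $\ZZ$. So domination, ballot tables and $s_T$ make sense exactly as in Definition~\ref{def:filling}.

Let $i$ and $i+1$ lie in one row block, and put
\[g(p)=\sum_{j\le p}T(i,j)+\sum_{j\ge p}T(i+1,j).\]
Row $i$ dominates row $i+1$ exactly when $\max g=\row_i(T)$. Otherwise $g$ has a largest maximizer $p_*$. Since $g(p_*)>g(p_*+1)$, we have $T(i+1,p_*)>0$. Let $e_iT$ be the table obtained by moving one unit from $(i+1,p_*)$ to $(i,p_*)$. If $T\in\widehat\cT$, then $e_iT\in\widehat\cT$.

\begin{lemma}\label{lem:invariance}
The operator $e_i$ preserves the width and the column sums. For each $j$, it also preserves whether column $j$ dominates column $j+1$. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
The \emph{weight} of a down-right lattice path is the sum of the values of $T$ on it. For $p\le p'$, the largest weight of such a path from $(i,p)$ to $(i+1,p')$ is
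\[\Lambda(p,p')=\max_{p\le t\le p'}g(t)-\sum_{j<p}T(i,j)-\sum_{j>p'}T(i+1,j).\]
The operator $e_i$ lowers $g(t)$ by one for $t<p_*$, fixes $g(p_*)$, and raises $g(t)$ by one for $t>p_*$. There are three cases.
\begin{itemize}
\item If $p'<p_*$, the maximum and the second sum both decrease by one.
\item If $p>p_*$, the maximum and the first sum both increase by one.
\item If $p\le p_*\le p'$, both sums are unchanged. So is the maximum, because $p_*$ is the largest maximizer.
\end{itemize}
Thus $e_i$ preserves every $\Lambda(p,p')$.

A nonempty antichain of cells lifts to a periodic, coordinatewise ordered subset of $\ZZ^2$, and such a set lies on a periodic down-right path. Conversely, the cells of such a path form an antichain. Hence
\[\wid(T)=\max_{p_0\le\dots\le p_N=p_0+M}\ \sum_{t=1}^N\ \sum_{j=p_{t-1}}^{p_t}T(t,j).\]
If we maximize over $p_i$ first, rows $i$ and $i+1$ enter only through $\Lambda(p_{i-1},p_{i+1})$. So the width is preserved.

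Column sums are clearly preserved. For large $k$, column $j$ dominates column $j+1$ exactly when the largest weight of a path from $(1-kN,j)$ to $(kN,j+1)$ equals $\col_j(T)$. Each translate of the pair of rows $i,i+1$ enters this maximum only through values of $\Lambda$, so it is preserved as well. Finally, transposition preserves antichains, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:cylinder}
In the setting of Section~\ref{subsec:character},
\[\grFrob(R(\cT);q)=\sum_{T\in\widehat\cT\text{ ballot}}q^{\deg(T)}\,s_T .\]
\end{theorem}

\begin{proof}
Fix a row block $I$. Associate a word to $T$ by reading the columns $j\in\ZZ$ from left to right, writing for column $j$ the weakly increasing word with $T(i,j)$ copies of each $i\in I$.

In the suffix starting just after the letters $i$ of column $p$, the letters $i+1$ outnumber the letters $i$ by $g(p)-\row_i(T)$. The largest excess over all suffixes is attained by one of this form. So the operator $e_i$ on words agrees with the operator $e_i$ on tables. The rightmost unmatched $i$ is the last $i$ in its column, because an $i$ immediately following an unmatched $i$ is unmatched. So $f_i$ also acts on tables, as the inverse of $e_i$.

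These operators preserve the entries outside the rows $I$ and the number of letters read from each column. Those data and the word determine $T$. By Section~\ref{subsec:comb}, the sum of $\prod_{i\in I}u_i^{\row_i(T)}$ over a connected component is a Schur polynomial. It is indexed by the row sums of the unique table of the component that is ballot in $I$.

Apply this to the sum in Proposition~\ref{prop:monomial}, first for each row block and then for each column block. By Lemma~\ref{lem:invariance}, the operators for one block preserve $\deg(T)$, the sums in all other blocks, and the ballot conditions in all other blocks. Hence each step replaces the monomials of one block by Schur polynomials and imposes the ballot condition in that block.
\end{proof}

\begin{remark}
Take $\ell_i=1$ and $\ell'_i=M$ for $i\in[N]$. Theorem~\ref{thm:basis} then recovers the Hilbert series for contingency tables found in \cite{OR}. If instead $N=M$, $\ell_i=1$, $\ell'_i=kN$ and all sums are $1$, then Theorem~\ref{thm:cylinder} treats permutations whose rooks have colors in $\{0,\dots,k-1\}$ with a prescribed sum.
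\end{remark}

\subsection{Two-colored rook placements}
We return to Definitions~\ref{def:locus} and~\ref{def:filling}. Let $x_{ij}$ and $x'_{ij}$ be the red and blue coordinates. Given a placement $T$, choose indices and paths attaining \eqref{eq:width}. Let $\mathfrak m(T)$ be the product of the following factors:
\begin{itemize}
\item $x_{ij}$ or $x'_{ij}$ for each red or blue rook not counted in that maximum;
\item $\sum_j(x_{ij}+x'_{ij})$ for each empty row $i$ not counted;
\item $\sum_i(x_{ij}+x'_{ij})$ for each empty column $j$ not counted.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\cZ=\cZ^{r,s}_{\cA,\cB}$.
\begin{enumerate}
\item Over any field, the polynomials $\mathfrak m(T)$ for $T\in\cZ$ descend to a basis of $R(\cZ)$, and \eqref{eq:hilb} holds.
\item Over $\CC$, the graded Frobenius image of $R(\cZ)$ is given by \eqref{eq:main}.
\item For each $d$, there is a $\ZZ$-free $G$-module whose extension of scalars to any field is $R(\cZ)_d$ over that field. In particular, \eqref{eq:main} gives the graded Brauer character in every positive characteristic.
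\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=n+1$ and $M=m+1$. Define a cylindric board by
\[[\ell_i,\ell'_i]=[a_i+1,\ M+b_i]\quad(i\in[n]),\qquad[\ell_N,\ell'_N]=[M+1,\ M+m].\]
The periodic extensions of $\ell$ and $\ell'$ are weakly increasing. Place $A_{ij}$ at $(i,j)$, $y_i$ at $(i,M)$, $B_{ij}$ at $(i,M+j)$, and $z_j$ at $(N,M+j)$. In $\ZZ^2$ this produces the periodic staircase
\[\begin{matrix}B&&&&\\ z&&&&\\ A&y&B&&\\ &&z&&\\ &&A&y&B\end{matrix}\]
whose rows and columns are those of Definition~\ref{def:filling}.

Prescribe sum $1$ for the first $n$ rows and the first $m$ columns. Prescribe also
\[\row_N=m-r-s,\qquad\col_M=n-r-s,\qquad\wind=m-r.\]
The winding number is the total of the entries of $B$ and $z$. Given the row and column sums, its value therefore says exactly that $B$ has sum $s$ and $A$ has sum $r$. So $\cT$ is the set of placements, $\widehat\cT$ is the set of fillings, and $|T|=n+m-r-s$.

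The entries of a placement lie in $\{0,1\}$, and on $\cZ$ we have
\begin{equation}\label{eq:yz}
y_i=1-\sum_j(x_{ij}+x'_{ij}),\qquad z_j=1-\sum_i(x_{ij}+x'_{ij}).
\end{equation}
Hence $L_d(\cZ)=L_d(\cT;\FF)$ over every field.

Next we compare the two definitions of width. The staircase shows that the crossing pairs are exactly the following:
\begin{itemize}
\item two $A$-cells, or two $B$-cells, one strictly northeast of the other;
\item two cells of different kinds among $A,y,B$ such that the one listed earlier has the larger row index in $[n]$;
\item two cells of different kinds among $B,z,A$ such that the one listed earlier has the larger column index in $[m]$.
\end{itemize}
So the cells counted by any term of \eqref{eq:width} form an antichain. Conversely, given an antichain, let $i$ and $j'$ be the largest row and smallest column of its $A$-cells, or $1$ and $m$ if there are none. Let $i'$ and $j$ be the smallest row and largest column of its $B$-cells, or $n$ and $1$ if there are none. Then $i\le i'$ and $j\le j'$, and the sum over the antichain is at most the corresponding term of \eqref{eq:width}. The two widths agree.

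By \eqref{eq:yz}, $F_T$ is given by a polynomial whose top-degree form is $\pm\mathfrak m(T)$. So (1) follows from Theorem~\ref{thm:basis} and \eqref{eq:gr}. Part (2) is Theorem~\ref{thm:cylinder}. For (3), take $L_d(\cT;\ZZ)/L_{d-1}(\cT;\ZZ)$. By Theorem~\ref{thm:basis}, it is free on the $F_T$ with $\deg(T)=d$. The natural equivariant map from its extension of scalars to $L_d(\cT;\FF)/L_{d-1}(\cT;\FF)$ takes this basis to a basis.
\end{proof}

\begin{example}
Let both boards be the full $3\times3$ board, with $r=2$ and $s=1$. Write $E_{ij}$ for the matrix units. There are eight ballot fillings, all with $y=z=0$. Their widths are shown below.
\[\begin{array}{c|cccc}
B\ \backslash\ A&2E_{11}&E_{11}+E_{21}&E_{12}+E_{21}&E_{22}+E_{31}\\\hline
E_{11}&3&2&2&1\\
E_{12}&2&2&&\\
E_{13}&&&1&1
\end{array}\]
The graded Frobenius image is therefore
\[s_3\otimes s_3+q\,(s_3\otimes s_{21}+s_{21}\otimes s_3+2s_{21}\otimes s_{21})+q^2(s_{21}\otimes s_{111}+s_{111}\otimes s_{21}+s_{111}\otimes s_{111}),\]
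and the Hilbert series is $1+12q+5q^2$.
\end{example}

\subsection{Applications}
We first return to a single color. The following formula has the same index set as \cite[Theorem 4.19]{Zhu}, with an explicit maximum in place of the lattice path statistic used there.

\begin{corollary}\label{cor:zhu}
We have
\[\grFrob(R(\cZ_{n,m,r});q)=\sum_{\lambda,\mu,\nu}q^{\,n+m-r-w(\lambda,\mu,\nu)}\,s_\lambda\otimes s_\mu,\]
summed over $\lambda\vdash n$, $\mu\vdash m$ and $\nu\vdash r$ such that $\lambda/\nu$ and $\mu/\nu$ are horizontal strips, where
\[w(\lambda,\mu,\nu)=\max_{1\le j\le m}\Big(\nu_j+\sum_{t\le j}(\lambda_t+\mu_t-2\nu_t)\Big).\]
\end{corollary}

\begin{proof}
Take $\cA$ full, $\cB$ empty and $s=0$. Given $(\lambda,\mu,\nu)$, define a filling by
\[y=(n-r,0,\dots,0),\quad z_j=\mu_j-\nu_j,\quad A_{1j}=\nu_j-\lambda_{j+1},\quad A_{ij}=\lambda_{i+j-1}-\lambda_{i+j}\ \ (i\ge2).\]
The entries are nonnegative, and their tail sums telescope. Starting from position $p\le m+1$, row $1$ has sum $\rho_p=\nu_p+\sum_{t\le p}(\lambda_t-\nu_t)$, and row $i\ge2$ has sum $\lambda_{i+p-1}$. Column $j$ has sum $\mu_j$ starting from $z_j$, sum $\nu_j$ starting from $A_{1j}$, and sum $\lambda_{p+j-1}$ starting from $A_{pj}$ for $p\ge2$.

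So the row sums are $\lambda$ and the column sums are $\mu$. The ballot conditions reduce to $\lambda_{p+1}\le\rho_{p+1}$, $\mu_{j+1}\le\nu_j$ and $\nu_{j+1}\le\lambda_{j+1}$, all of which hold. Different $\nu$ give different fillings. The ungraded Frobenius image is $SF_r$ \cite[Lemma 2.3]{Zhu}, so Pieri's rule and \eqref{eq:main} at $q=1$ show that there are no other ballot fillings.

In \eqref{eq:width} we may take $i'=n$ and $j=1$. The terms with $i=1$ equal $\rho_{j'}+\sum_{t\le j'}z_t$, and their maximum is $w(\lambda,\mu,\nu)$. A term with $i\ge2$ is the weight of a down-right path in the array formed by placing $z$ above $A$. By domination, replacing the part of such a path in its last column by the rest of the preceding column does not decrease its weight. Repeating this bounds the term by $\mu_1\le\lambda_1+\mu_1-\nu_1\le w(\lambda,\mu,\nu)$.
\end{proof}

When the two boards are disjoint, the colors are determined by the positions, and the locus lies in a single matrix space.

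\begin{corollary}\label{cor:hits}
Let $\cB\subseteq[n]\times[n]$ be a Ferrers board as in Definition~\ref{def:locus}. Let $\mathcal H_{\cB,s}\subseteq\Mat_{n\times n}(\FF)$ be the set of permutation matrices with exactly $s$ ones in $\cB$. Then Theorem~\ref{thm:main} holds for $R(\mathcal H_{\cB,s})$, with $\cA$ the complement of $\cB$, $r=n-s$ and $y=z=0$. This includes:
\begin{enumerate}
\item the permutations $w$ with $w(i)<i$ for exactly $s$ values of $i$;
\item every double coset of $\symm_a\times\symm_{n-a}$ and $\symm_b\times\symm_{n-b}$ in $\symm_n$, as a graded module over the product of these two groups.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $(A,B)\mapsto A+B$ is an equivariant linear isomorphism from pairs supported on $\cA$ and $\cB$ to $\Mat_{n\times n}(\FF)$. It carries $\cZ^{n-s,s}_{\cA,\cB}$ to $\mathcal H_{\cB,s}$. For (1), take $b_i=i-1$. For (2), take $\cB=[a+1,n]\times[1,b]$, since a double coset is determined by the number of ones in this rectangle.
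\end{proof}

Finally, let $\cZ^{(k)}_{n,m,r}\subseteq\Mat_{n\times m}(\CC)$ consist of the placements of $r$ rooks whose nonzero entries are arbitrary $k$-th roots of unity. Problem 5.3 of \cite{Zhu} asks for its graded character under $(\ZZ/k\ZZ\wr\symm_n)\times(\ZZ/k\ZZ\wr\symm_m)$. This reduces to Corollary~\ref{cor:zhu} without using the cylinder. The case $n=m=r$ is due to Liu \cite{Liu}.

We use Frobenius images for wreath products \cite[I, Appendix B]{Mac}. The alphabets $u^{(a)}$ and $v^{(a)}$, for $0\le a<k$, belong to the characters by which the cyclic groups of row $i$ and column $j$ act on $x_{ij}^a$. The ring of a board with a side of length zero is $\CC$.

\begin{proposition}\label{prop:roots}
The graded Frobenius image of $R(\cZ^{(k)}_{n,m,r})$ is
\[\sum_{e=0}^r\grFrob\big(R(\cZ_{n-e,m-e,r-e});q^k\big)\big(u^{(0)};v^{(0)}\big)\sum_{|\nu^1|+\dots+|\nu^{k-1}|=e}\ \prod_{a=1}^{k-1}q^{a|\nu^a|}s_{\nu^a}(u^{(a)})\,s_{\nu^a}(v^{(a)}).\]
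\end{proposition}

\begin{proof}
On the locus, $x_{ij}^{k+1}=x_{ij}$, and $x_{ij}^k$ is the indicator of a rook at $(i,j)$. So a monomial that does not vanish identically agrees with one of no larger degree of the form $x^\kappa P$. Here $\kappa$ is a placement of $e\le r$ rooks with exponents in $[k-1]$, and $P$ is a product of powers $x_{ij}^k$ from the remaining rows and columns.

On the matrices with a fixed support, the monomials $x^\kappa$ that do not vanish are distinct characters of $(\ZZ/k\ZZ)^r$. Hence different $\kappa$ contribute linearly independent subspaces, and
\[L_d\big(\cZ^{(k)}_{n,m,r}\big)=\bigoplus_\kappa x^\kappa\cdot L_{\lfloor(d-\deg x^\kappa)/k\rfloor}(\cZ_{n-e,m-e,r-e}).\]
Collect the $\kappa$ having $e_a$ rooks of exponent $a$ for each $a$. In the associated graded module, they contribute the module induced from
\[R(\cZ_{n-e,m-e,r-e})\otimes\bigotimes_{a=1}^{k-1}\CC[\symm_{e_a}].\]
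The degrees of the first factor are multiplied by $k$, and the cyclic groups act on it trivially. The factor $\CC[\symm_{e_a}]$ lies in degree $ae_a$, and the cyclic groups act on it by their $a$-th characters. Its Frobenius image is $\sum_{\nu\vdash e_a}s_\nu(u^{(a)})s_\nu(v^{(a)})$, which proves the formula.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The natural next statement would allow any number of colors, each with its own prescribed number of rooks. We have not obtained it.

\begin{problem}
Find the graded $\symm_n\times\symm_m$-character for rook placements with prescribed numbers of rooks in three or more colors.
\end{problem}

The proof of Theorem~\ref{thm:basis} does not carry over directly. Put one rook of each of three colors on the $3\times3$ board. There are $36$ placements and $27$ coordinates. The sum of the coordinates in any one row, column or color equals $1$, so $\dim L_1\le27-6=21$. At least $15$ independent functionals therefore vanish on $L_1$. Attaching the colors to the rows or to the columns of a $3\times3$ determinant produces only $12$.

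There is also a geometric reason to expect difficulty. When the rooks fill every row and column, twist by the sign character. A monomial of degree $n-k$ then corresponds to a monomial times a coefficient of a $k\times k$ minor of $\sum_at_aX_a$, with one generic matrix $X_a$ for each color. The problem thus concerns linear spaces of matrices of bounded rank. Spaces of dimension three, such as the skew-symmetric $3\times3$ matrices, show behavior that pencils do not \cite{EH}.

We have also described $R(\cZ^{r,s}_{\cA,\cB})$ without presenting it. For one color on the full board over $\CC$, a presentation is given in \cite{Zhu}.

\begin{problem}
Find generators of $\gr\mathbf I(\cZ^{r,s}_{\cA,\cB})$, and a standard monomial basis of the quotient.
\end{problem}

\end{document}
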